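\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fac}{fac}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On optimal tessellations of random maps\\ and the random-field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the zero-temperature random-field Ising model on random maps. Equivalently, we study the division of a random map into two cells that minimises the length of the interface minus a random bulk term. For every genus, all degree weights and every distribution of the fields, the law of the effective field at the root is given exactly by the cavity equation of the same model \emph{on a tree}. The leaves of the tree carry two noncommuting weights, which come from the orthogonal polynomials of the one-matrix model. In genus $0$ these weights become complex numbers.

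We apply this to the shortest interface separating random red faces from random blue faces in a uniform planar quadrangulation. We compute the limiting mean length of the interface and the mean masses of the two cells. At weak disorder we find the critical exponents and the full finite-size scaling function. In infinite volume the equation of state is $m=\frac2\pi\arctan(\eta/\eps^{3/2})$, where $\eps$ is the density of coloured faces and $\eta$ is the excess of red over blue.
\end{abstract}

\section{Introduction and results}

A \emph{map} is a connected graph, possibly with loops and multiple edges, drawn on a closed oriented surface so as to cut it into disks, its \emph{faces}. Maps are taken up to oriented homeomorphism. Ours are \emph{rooted} at an oriented edge, whose origin $o$ is the \emph{root vertex}. The number $m_g(n)$ of rooted maps of genus $g$ with $n$ edges is equivalent to $t_gn^{5(g-1)/2}12^n$. The constants $t_g$ obey a quadratic recurrence, a form of the Painlev\'e-I equation, which originates in the orthogonal polynomials of the one-matrix model.

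Chapuy~\cite{Cha} discovered that this recurrence has a geometric content: it computes the second moment of the mass of a Vorono\"i cell in a large random map of genus $g$. He conjectured that the masses of Vorono\"i cells are uniform on the simplex (see~\cite{Gui,Sun} for later work), and suggested that other statistics of tessellations should be governed by the same integrable structure. The conjectured law was proved for random trees and one-face maps in~\cite{ABACFG}. This raises two general questions. By what mechanism does a matrix model know about the optimal partitions of a map? And why should a surface behave like a tree?

We answer both questions for another natural kind of tessellation, in which one minimises the \emph{length of the interface} instead of the distances to the centres. We do not address the Vorono\"i conjecture itself. Give each vertex $v\ne o$ of a map $\mm$ a real \emph{field} $h_v$. For $\sigma\in\{\pm1\}^{V(\mm)}$ let
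\begin{equation}\label{eq:H}
H(\sigma)=-\sum_{uv\in E(\mm)}\sigma_u\sigma_v-\sum_{v\neq o}h_v\sigma_v,
\qquad
\Lambda(\mm)=\frac12\Big(\min_{\sigma_o=-1}H-\min_{\sigma_o=+1}H\Big).
\end{equation}
We take the fields independent, with an arbitrary law $\nu_k$ at vertices of degree $k$. This is the \emph{random-field Ising model} at zero temperature, and $\Lambda$ is the \emph{effective field} at the root. If the root also receives a field $h_o$, its spin in the ground state is $\sgn(h_o+\Lambda)$. Thus the law of $\Lambda$ gives the mean masses of the two cells. By integration with respect to the fields, it also gives the mean ground-state energy.

On $\mathbb Z^2$ the qualitative behaviour of this model is well understood~\cite{IM,AW,DX,AHP,DW}. Exact solutions are known on the line and on trees~\cite{DVP,Bru}, but we know of none on a two-dimensional lattice. The Ising model on maps solved in~\cite{Kaz,BMS} is of a different nature, because the map is weighted there by the partition function of the spins. Here the map and the fields are both \emph{quenched}: their law is not affected by the spins.

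To state the result, let $q_1,q_2,\dots$ be formal variables and put $q^\mm=\prod_{v\ne o}q_{\deg v}$. Let $\fac(\mm)$ be the number of faces of $\mm$. Define
$$
V(x)=\sum_{k\geq1}q_k\frac{x^k}k,\qquad
\langle P\rangle=\int_\RR P(x)\,e^{V(x)-x^2/2}\frac{dx}{\sqrt{2\pi}},
$$
where the integral is expanded in the $q_k$. Let $p_j$ be the monic orthogonal polynomials of the form $\langle PQ\rangle$. For a differential operator $O$ with polynomial coefficients, set
$$
\Tr_N(O)=\sum_{j=0}^{N-1}\frac{\langle p_j\cdot Op_j\rangle}{\langle p_j^2\rangle}.
$$
We use measures on $\RR$ whose masses are such operators. They are convolved as usual, the masses being multiplied in the order written. We write $\clip$ for the push-forward by $s\mapsto\max(-1,\min(1,s))$. The \emph{cavity equation}
\begin{equation}\label{eq:cavity}
\Xi=\alpha\,\delta_{1}+\beta\,\delta_{-1}+\sum_{k\geq1}q_k\clip\big(\nu_k*\Xi^{*(k-1)}\big)
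\end{equation}
has a unique solution as a power series in the $q_k$. It is the classical recursion for the effective field on a plane \emph{tree}, in which some leaves are frozen to $+1$, with weight $\alpha$, or to $-1$, with weight $\beta$.

\begin{thm}\label{thm:main}
Let $\Xi$ solve \eqref{eq:cavity} with $\alpha=x-V'(x)-\frac{d}{dx}$ and $\beta=\frac{d}{dx}$. Then for all integers $k,N\geq1$,
$$
\sum_{\mm:\ \deg o=k}N^{\fac(\mm)}\,q^\mm\,\Law\big(\Lambda(\mm)\big)=\Tr_N\big(\Xi^{*k}\big),
$$
where the sum runs over rooted maps of all genera.
\end{thm}

By Euler's formula, the power of $N$ separates the genera. The theorem may be surprising, since a random map has cycles on all scales and its ground state solves a global optimisation problem. The effect of all these cycles is carried by the two leaf weights and by the trace.

The theorem also contains the equation behind the $t_g$-recurrence. For $V=qx^4/4$ and zero fields, the two masses of $\Xi$ are the raising and lowering parts of the recurrence $xp_j=p_{j+1}+R_jp_{j-1}$. In that case \eqref{eq:cavity} reduces to the discrete Painlev\'e-I equation $R_j=j+qR_j(R_{j-1}+R_j+R_{j+1})$.

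In genus $0$ the weights commute. Let $x(w)=w+S+R/w$, where the series $R,S$ are defined by $R=1+[w^{-1}]V'(x(w))$ and $S=[w^0]V'(x(w))$.

\begin{thm}\label{thm:planar}
Let $\alpha$ and $\beta$ be the parts of $x(w)-V'(x(w))$ with positive and with negative powers of $w$ respectively, and let $\Xi$ solve \eqref{eq:cavity}. Then for $k\geq1$,
$$
\sum_{\mm\ \mathrm{planar}:\ \deg o=k}\fac(\mm)\,q^\mm\,\Law\big(\Lambda(\mm)\big)=[w^0]\,\Xi^{*k}.
$$
\end{thm}

For example, take $V=qx^4/4$ and $\nu_4=\delta_h$ with $2<h<4$. One finds $[q^1w^0]\,\Xi^{*4}=4(8\delta_2+\delta_h)$. There are indeed nine rooted planar $4$-regular maps with two vertices, all with four faces. The two vertices are joined by two edges in eight of them, and by four edges in the last one.

We carry out the asymptotic analysis in the case closest to~\cite{Cha}. Take a uniform rooted planar quadrangulation with $n$ faces, and let $|\eta|<\eps<1$. Independently, paint each face red with probability $\frac{\eps+\eta}2$, blue with probability $\frac{\eps-\eta}2$, and leave it blank otherwise. Then colour the blank faces so as to minimise the number of edges between red and blue. Let $\CC_n$ be this minimum. Among the optimal colourings there is one with the largest red cell and one with the smallest. We choose between these two with a fair coin, and let $\XX_n$ be the proportion of red faces.

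This is the model \eqref{eq:H} on the dual $4$-regular map, with fields $5$, $-5$ and $0$ at red, blue and blank faces. Its effective field $\Lambda_n$ takes values in $\{0,\pm2,\pm4\}$.

For $\tau\in\RR$ and $u\geq0$, put $v=u(1+\tau^2)$, $c=\tau^2+v+\eps$ and $y=\tau(2\tau^2+3v)$. Let $M$ be the root of
\begin{equation}\label{eq:cubic}
(1-\eps)M^3+3cM=2\eta+iy
\end{equation}
given, with the principal branch of $\arsinh$, by
\begin{equation}\label{eq:root}
M=2\sqrt{\frac c{1-\eps}}\ \sinh\Big(\frac13\arsinh\frac{\sqrt{1-\eps}\,(2\eta+iy)}{2c^{3/2}}\Big).
\end{equation}
For a function $\varphi$ on $\{0,\pm2,\pm4\}$, define the complete elliptic integral
$$
I_\varphi(u)=\frac{8}{3\pi}\int_\RR\ \sum_{j=0}^4\binom4j\varphi(4-2j)
\Big(\frac{1+M}2\Big)^{4-j}\Big(\frac{1-M}2\Big)^{j}\frac{d\tau}{(1+\tau^2)^3}.
$$

\begin{thm}\label{thm:limit}
For fixed $|\eta|<\eps<1$ and every $\varphi$,
$$
\lim_{n\to\infty}\EE\,\varphi(\Lambda_n)=\mathcal L_{\eps,\eta}(\varphi):=I_\varphi(0)-\tfrac12I_\varphi'(0).
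$$
Moreover
$$
\lim_{n\to\infty}\EE[2\XX_n-1]=\eta+(1-\eps)\mathcal L_{\eps,\eta}(\sgn),
\qquad
\lim_{n\to\infty}\frac{\EE\CC_n}n=\frac12\int_\eta^\eps\mathcal L_{\eps,\eta'}(\mathrm{id})\,d\eta'.
$$
These limits are real-analytic in $(\eps,\eta)$.
\end{thm}

The model becomes critical as $\eps\to0$, and the elliptic integrals then collapse to an elementary function.

\begin{thm}\label{thm:arctan}
Let $n\to\infty$ and $\eps\to0$ in such a way that $n\eps^2\to L\in(0,\infty]$ and $\eta/\eps^{3/2}\to\lambda\in\RR$. Let $\mathcal N$ be a standard Gaussian variable. Then
$$
\EE\XX_n\longrightarrow\frac12+\frac1\pi\,\EE\arctan\Big(\lambda+\frac{3\,\mathcal N}{\sqrt{8L}}\Big).
$$
\end{thm}

The case $L=\infty$ is the equation of state announced in the abstract. In general, the rescaled value of $\eta$ at which a typical face turns red is the sum of a Gaussian variable and an independent standard \emph{Cauchy} variable. Only the Gaussian part depends on the volume. The correlation volume is $\eps^{-2}$, in agreement with the Imry--Ma comparison~\cite{IM} of an interface of length $n^{1/4}$ with a fluctuation of order $\sqrt{\eps n}$. On $\mathbb Z^2$, by contrast, the correlation length grows faster than any power of the inverse disorder~\cite{DW}.

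Theorems~\ref{thm:main} and~\ref{thm:planar} hold for all fields, but we prove asymptotic results only for the three-valued fields above. We expect the arctangent to be universal (see Section~\ref{sec:comment}).

\begin{conjecture}\label{conj}
On uniform planar quadrangulations, let the fields be Gaussian with standard deviation $s$ and mean $\lambda s^3$. As $n\to\infty$ and then $s\to0$, the mean magnetisation tends to $\frac2\pi\arctan(6\sqrt2\,\lambda)$.
\end{conjecture}

We end with a word on the method and its sources. Cutting a map along the interface of its ground state factorises a generating operator into a part of positive degree and a part of negative degree. Such a factorisation is unique, so it can be computed in any representation, and in the representation by free fermions it involves a single particle. Factorisations of this type are classical in fluctuation theory~\cite{Bax} and for Harder--Narasimhan filtrations~\cite{Rei}. The passage to fermions goes back to~\cite{HC,BIPZ}, and the planar limit of orthogonal polynomials to~\cite{BIZ}. The closest combinatorial work that we know is~\cite{BF}, where planar maps satisfying prescribed inequalities between cycle lengths and enclosed charges are put in bijection with trees.

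\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:planar}}

\subsection{Classical tools and notation}

\noindent{\bf Submodularity.}
For any graph and any fields, one checks edge by edge that
\begin{equation}\label{eq:sub}
H(\sigma\wedge\sigma')+H(\sigma\vee\sigma')\leq H(\sigma)+H(\sigma').
\end{equation}
Two standard consequences are that the ground states form a lattice, and that $\Lambda$ is a nondecreasing function of each field.

\smallskip\noindent{\bf Labelled vertices.}
Fix degrees $k_1,\dots,k_n$ and real numbers $h_1,\dots,h_n$. Let $e_1,\dots,e_n$ be commuting variables with $e_i^2=0$. Replace $V$ by $\sum_ie_ix^{k_i}/k_i$, and replace \eqref{eq:cavity} by
\begin{equation}\label{eq:cavity2}
\Xi=\alpha\,\delta_1+\beta\,\delta_{-1}+\sum_ie_i\clip\big(\delta_{h_i}*\Xi^{*(k_i-1)}\big).
\end{equation}
Consider the rooted maps with $\deg o=k$ whose other vertices carry distinct labels from $\{1,\dots,n\}$, the vertex $i$ having degree $k_i$ and field $h_i$. Let $e^\mm$ be the product of the $e_i$ over the labels used. We will prove that
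\begin{equation}\label{eq:labelled}
\sum_\mm N^{\fac(\mm)}e^\mm\,\delta_{\Lambda(\mm)}=\Tr_N(\Xi^{*k}).
\end{equation}

This is enough. Since $e_i^2=0$, no field is used twice in any term. Averaging \eqref{eq:labelled} over independent $h_i$ of law $\nu_{k_i}$ therefore gives Theorem~\ref{thm:main} at $q_l=\sum_{i:k_i=l}e_i$, and these specialisations determine a power series.

Both sides of \eqref{eq:labelled} are finite combinations of Dirac masses, with coefficients independent of $h$ and positions continuous in $h$. We may thus assume that $1,h_1,\dots,h_n$ are linearly independent over $\mathbb Q$.

\smallskip\noindent{\bf Birkhoff factorisation.}
If $\mathcal A$ is a $\mathbb Z$-graded algebra, we grade $\mathcal A[e]=\mathcal A[e_1,\dots,e_n]$ by the reals, giving $e_i$ the degree $h_i$.

\begin{lemma}\label{lem:birk}
Every $f\in\mathcal A[e]$ equal to $1$ at $e=0$ can be written uniquely as $f=f_+f_-$, where $f_\pm$ equal $1$ at $e=0$, $f_+-1$ has only components of positive degree, and $f_--1$ has only components of negative degree.
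\end{lemma}

\begin{proof}
For $S\subseteq\{1,\dots,n\}$, let $f^S$ be the term of $f$ carrying the monomial $\prod_{i\in S}e_i$. For $S\neq\emptyset$, the equation reads
$$
f_+^S+f_-^S=f^S-\sum_{\emptyset\ne S'\subsetneq S}f_+^{S'}f_-^{S\setminus S'}.
$$
The degrees on the right lie in $\mathbb Z+\sum_{i\in S}h_i$, which does not contain $0$. This determines $f^S_\pm$ by induction on $|S|$.
\end{proof}

By uniqueness, the factorisation commutes with degree-preserving morphisms, and in particular with the inclusion of a graded subalgebra.

\smallskip\noindent{\bf Wick calculus.}
On polynomials in the entries of an $N\times N$ matrix $A$, consider the operators $A_{ij}$, of degree $1$, and $B_{ij}=\partial/\partial A_{ji}$, of degree $-1$. They satisfy $[B_{ij},A_{lm}]=\delta_{im}\delta_{jl}$, so the entries of $Y=A+B$ commute. Let $\langle O\rangle_0$ be the constant term of the polynomial $O\cdot1$, and let
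$$
F=e^{\Tr V(Y)}=\prod_{i=1}^n\Big(1+\frac{e_i}{k_i}\Tr Y^{k_i}\Big).
$$
We view the $k_i$ factors of $\Tr Y^{k_i}$ as the half-edges around the vertex $i$.

A \emph{diagram} $\Gamma$ consists of a set $S$ of vertices, a partial pairing of their half-edges into edges, and a sign on each unpaired half-edge, or \emph{leg}. Its weight $[\Gamma]$ is obtained from the expansion of $\prod_{i\in S}\frac{e_i}{k_i}\Tr Y^{k_i}$ in matrix entries, as follows. Each paired couple $Y_{ij},Y_{lm}$ is replaced by $\delta_{im}\delta_{jl}$. Each $+$ leg is replaced by the corresponding entry of $A$, and each $-$ leg by that of $B$. The $A$'s are written to the left of the $B$'s. The commutation relation gives Wick's rules:
\begin{itemize}
\item[(W1)] $F=\sum_\Gamma[\Gamma]$.
\item[(W2)] If $\Gamma,\Gamma'$ have no common vertex, $[\Gamma][\Gamma']$ is the sum of the weights of the diagrams obtained by pairing some $-$ legs of $\Gamma$ with some $+$ legs of $\Gamma'$. Otherwise it is $0$.
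\item[(W3)] $\langle[\Gamma]\rangle_0=0$ if $\Gamma$ has a leg. Otherwise $\Gamma$ is a disjoint union of maps, and $[\Gamma]=N^{\fac(\Gamma)}\prod_{i\in S}e_i/k_i$.
\end{itemize}

\subsection{The decomposition equation, and proof of Theorem~\ref{thm:main}}

We define the energy of a spin configuration on a diagram as in \eqref{eq:H}, counting each leg as an edge towards a frozen spin that has the sign of the leg. By our assumption on the fields, each diagram has a unique ground state. Call the diagram \emph{positive} if this ground state is identically $+1$, and \emph{negative} if it is identically $-1$. The empty diagram is both.

\begin{lemma}\label{lem:cut}
The Birkhoff factors of $F$ are $F_+=\sum_{\Gamma\ \mathrm{positive}}[\Gamma]$ and $F_-=\sum_{\Gamma\ \mathrm{negative}}[\Gamma]$. In the expansion of $F_+F_-$ by \textup{(W2)}, the vertices coming from $F_+$ are exactly those with spin $+1$ in the ground state.
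\end{lemma}

\begin{proof}
Let $\sigma$ be a configuration on a diagram $\Gamma$, and cut all edges between opposite spins. We get a diagram $\Gamma_+$ on $\{\sigma=1\}$, whose new legs we mark $-$, and a diagram $\Gamma_-$ on $\{\sigma=-1\}$, whose new legs we mark $+$.

The diagram $\Gamma_+$ is positive exactly when $\sigma$ minimises $H$ among the configurations $\leq\sigma$. Likewise $\Gamma_-$ is negative exactly when $\sigma$ minimises $H$ among those $\geq\sigma$. Both conditions hold for the ground state. Conversely, if both hold, then \eqref{eq:sub} gives $H(\sigma)+H(\sigma')\geq2H(\sigma)$ for all $\sigma'$, so $\sigma$ is the ground state. Each diagram is therefore obtained exactly once by gluing a positive diagram to a negative one as in (W2). By (W1), the product of the two sums is $F$.

Finally, the degree of $[\Gamma]$ is the sum of its fields and of the signs of its legs. This equals $\frac12\big(H(-\mathbf 1)-H(+\mathbf 1)\big)$. For a nonempty diagram, it is positive if $\Gamma$ is positive and negative if $\Gamma$ is negative.
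\end{proof}

We now add the root. Let $T=\Tr Y^k$, and let $F_-TF_-^{-1}=\sum_sT_s$ be the decomposition into homogeneous components. We claim that
\begin{equation}\label{eq:decomp}
\sum_\mm N^{\fac(\mm)}e^\mm\,\delta_{\Lambda(\mm)}
=\sum_s\frac{\langle F\cdot F_-^{-1}T_sF_-\rangle_0}{\langle F\rangle_0}\,\delta_s .
\end{equation}
Treat the root as a vertex $0$ with a variable $e_0$ and a field $h_0$, rationally independent of $1,h_1,\dots,h_n$. The operator $F$ becomes
$$
F(1+e_0T)=\Big[F_+\Big(1+e_0\sum_{s>-h_0}T_s\Big)\Big]\cdot\Big[\Big(1+e_0\sum_{s<-h_0}T_s\Big)F_-\Big],
$$
and the brackets are its Birkhoff factors. By Lemma~\ref{lem:cut} and (W3), the sum $\sum_{s>-h_0}\langle F_+T_sF_-\rangle_0$ counts the diagrams without legs that contain the root and give it the spin $+1$. The last condition means $\Lambda>-h_0$.

This holds for a dense set of $h_0$, so $\langle F_+T_sF_-\rangle_0$ counts the diagrams with $\Lambda=s$. As $\Lambda$ depends only on the component of the root, dividing by $\langle F\rangle_0$ removes the other components. The factors $1/k_i$ remove the choice of a first half-edge at the non-root vertices. This proves \eqref{eq:decomp}.

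Next we pass from matrices to one variable. We grade the algebra of polynomial differential operators in $x$ by giving $a=x-\frac d{dx}$ the degree $1$ and $b=\frac d{dx}$ the degree $-1$. Let $f=e^{V(x)}=f_+f_-$ be the Birkhoff factorisation in this algebra. For an operator $Z$, define the measure
$$
\pi(Z)=\sum_s f_-^{-1}\big(f_-Zf_-^{-1}\big)_s\,f_-\ \delta_s ,
$$
where the subscript $s$ denotes the component of degree $s$.

\begin{lemma}\label{lem:fermion}
The right-hand side of \eqref{eq:decomp} equals $\Tr_N\big(\pi(x^k)\big)$.
\end{lemma}

We postpone the proof and finish that of Theorem~\ref{thm:main}. The map $\pi$ is linear over $\RR$ and turns products into convolutions. The total mass of $\pi(Z)$ is $Z$, and $\pi(e_i)=e_i\delta_{h_i}$. In particular $\pi(x^k)=\pi(x)^{*k}$, and it remains to show that $\pi(x)$ solves \eqref{eq:cavity2}.

We have $\beta=b$, $\alpha=f^{-1}af$ and $x=a+b=f^{-1}xf$. Therefore
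$$
f_-\beta f_-^{-1}=f_-bf_-^{-1},\qquad
f_-\alpha f_-^{-1}=f_+^{-1}af_+,\qquad
f_-(a+b)f_-^{-1}=f_+^{-1}(a+b)f_+ .
$$
Conjugation by $f_-$ cannot raise degrees, and conjugation by $f_+$ cannot lower them. So $\pi(\beta)$ is supported in $(-\infty,-1]$, $\pi(\alpha)$ in $[1,\infty)$, and $\pi(x)$ in $[-1,1]$. It follows that
$$
\clip\pi(\beta)=\beta\,\delta_{-1},\qquad \clip\pi(\alpha)=\alpha\,\delta_1,\qquad \clip\pi(x)=\pi(x).
$$
Applying $\clip\circ\,\pi$ to the identity $x=\alpha+\beta+\sum_ie_ix^{k_i-1}$ gives exactly \eqref{eq:cavity2} for $\pi(x)$. This proves \eqref{eq:labelled}, and Theorem~\ref{thm:main}. \qed

\subsection{Remaining proofs, I: Lemma~\ref{lem:fermion}}

The conjugation-invariant polynomials of $A$ are the symmetric polynomials in its eigenvalues $a_1,\dots,a_N$. Multiplication by the Vandermonde determinant identifies them with the antisymmetric polynomials, that is, with $\bigwedge^N\RR[a]$. This identification shifts degrees by a constant and sends $1$ to $a^0\wedge\dots\wedge a^{N-1}$.

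By Harish-Chandra's formula for the radial part of the Laplacian~\cite{HC}, the operator $\Tr B^2$ becomes $\sum_j\partial_{a_j}^2$. Now
$$
Y=e^{\frac12\Tr B^2}Ae^{-\frac12\Tr B^2}\qquad\text{and}\qquad a+\partial_a=e^{\frac12\partial_a^2}\,a\,e^{-\frac12\partial_a^2}.
$$
Hence $\Tr Y^m$ becomes $\sum_j(a_j+\partial_{a_j})^m$ for every $m$. Identify $a^j$ with the monic Hermite polynomial $\mathrm{He}_j(x)$. Then $a$ and $\partial_a$ become the operators $a$ and $b$ defined above, and $F$ acts as $f^{\otimes N}$.

The operators preserving the invariant polynomials form a graded subalgebra, which contains $F$ and $T$. Its action on $\bigwedge^N\RR[a]$ preserves the degrees of operators. By the uniqueness in Lemma~\ref{lem:birk}, $F_\pm$ belongs to this subalgebra and acts as $f_\pm^{\otimes N}$.

It follows that $F_-TF_-^{-1}$ acts as the sum of the $N$ copies of $f_-x^kf_-^{-1}$, one in each tensor factor. Taking the component of degree $s$ and conjugating back, $F_-^{-1}T_sF_-$ acts as the sum of the $N$ copies of $O:=\pi(x^k)(\{s\})$. This sum is the derivative of $(1+tO)^{\otimes N}$ at $t=0$.

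If an operator acts as $Z^{\otimes N}$, its value under $\langle\cdot\rangle_0$ is $\det([a^i]Za^j)_{0\le i,j<N}$. Moreover $[a^i]fZa^j=\frac1{i!}\langle \mathrm{He}_i\cdot Z\,\mathrm{He}_j\rangle$ for every $Z$. Therefore
$$
\frac{\langle F\cdot F_-^{-1}T_sF_-\rangle_0}{\langle F\rangle_0}
=\frac d{dt}\Big|_{t=0}\log\det\big(\langle \mathrm{He}_i\cdot(1+tO)\mathrm{He}_j\rangle\big)_{0\le i,j<N}.
$$
The unitriangular change of basis from $\mathrm{He}_j$ to $p_j$ preserves the determinant and makes the matrix diagonal at $t=0$. The derivative is thus $\Tr_N(O)$. \qed

\subsection{Remaining proofs, II: Theorem~\ref{thm:planar}}

We return to the variables $q_l$, and write $xp_j=p_{j+1}+S_jp_j+R_jp_{j-1}$. The operator $\beta$ strictly lowers the index $j$. Integration by parts shows that $\alpha$ is its adjoint, so $\alpha$ strictly raises $j$. Hence $\alpha$ and $\beta$ are the raising and lowering parts of $x-V'(x)$, whose diagonal vanishes. Since $p_j'=jp_{j-1}+\cdots$, we get the usual string equations
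\begin{equation}\label{eq:string}
S_j=[p_j]\,V'(x)p_j,\qquad R_j=j+[p_{j-1}]\,V'(x)p_j .
\end{equation}

Give $j$ and $N$ the weight $2$, and $q_l$ the weight $2-l$. Write an operator as $Op_j=\sum_rO_r(j)p_{j+r}$. Say that $O$ has \emph{order $m$} if the following holds. The coefficient in $O_r(j)$ of any given monomial in the $q_l$ vanishes for large $|r|$ and is a polynomial in $j$ for large $j$; and all the resulting terms of $O_r(j)$ have weight at most $m-r$. The \emph{symbol} of $O$ is then $\sum_rw^r\bar O_r(j)$, where $\bar O_r$ is the part of weight exactly $m-r$.

We have $(OO')_r(j)=\sum_{r'}O_{r-r'}(j+r')O'_{r'}(j)$, and shifting $j$ by a constant only creates terms of lower weight. So orders add and symbols multiply.

By \eqref{eq:string} and induction on the degree in $q$, the operators $x$ and $V'(x)$ have order $1$. The symbol of $x$ is $w+S+R/w$, where $S=[w^0]V'(x)$ and $R=j+[w^{-1}]V'(x)$. Thus $\alpha$, $\beta$ and $\Xi$ have order $1$, and their symbols satisfy \eqref{eq:cavity}. At $j=1$ these symbols are the objects of Theorem~\ref{thm:planar}.

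Since $\Tr_NO=\sum_{j<N}O_0(j)$, the coefficients of $\Tr_N(\Xi^{*k})$ are polynomials in $N$ for large $N$. The derivative in $N$ of the part of weight $k+2$ is $[w^0]$ of the symbol of $\Xi^{*k}$, taken at $j=N$. On the other side of Theorem~\ref{thm:main}, Euler's formula shows that a map of genus $g$ contributes a term of weight $k+2-4g$. Extracting the weight $k+2$, differentiating in $N$ and setting $N=1$ proves the theorem. \qed

\section{Red and blue faces (proof of Theorem~\ref{thm:limit})}\label{sec:limit}

We take $V=qx^4/4$ and $\nu_4=\frac{\eps+\eta}2\delta_5+\frac{\eps-\eta}2\delta_{-5}+(1-\eps)\delta_0$. There are $m_0(n)$ rooted planar $4$-regular maps with $n$ vertices, each with $n+2$ faces. Here $S=0$ and $R=1+3qR^2$. We put
$$
\zeta=\sqrt{1-12q}=1-6qR,\qquad u=\frac\zeta{1-\zeta},\qquad\text{so that}\quad R=\frac2{1+\zeta}=\frac{2(1+u)}{1+2u}.
$$
As $q$ increases from $0$ to $\frac1{12}$, $u$ decreases from $\infty$ to $0$.

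The solution $\Xi$ of Theorem~\ref{thm:planar} is supported on $\{\pm1\}$ and has total mass $x=w+R/w$. Let $d=\Xi(\{1\})-\Xi(\{-1\})$ and $d_0=w-R/w$. Equation \eqref{eq:cavity} becomes
\begin{equation}\label{eq:d}
d-q\Big(\eta x^3+(1-\eps)\frac{3x^2d-d^3}2\Big)=\alpha-\beta=d_0-q\,\frac{3x^2d_0-d_0^3}2 .
\end{equation}
For small $q>0$, $d$ is the root close to $d_0$, and $[w^0]$ is the mean over $w=\sqrt R\,e^{i\theta}$. On this circle $x=2\sqrt R\cos\theta$ and $d_0/x=i\tau$, where $\tau=\tan\theta$. The change $w\to-w$ negates both $x$ and $d$, so it is enough to take $|\theta|<\pi/2$. Dividing \eqref{eq:d} by $qx^3/2$ and using $6qR(1+u)=1$, we find that $d/x$ solves \eqref{eq:cubic}.

For $u\geq0$ put $\rho=\sqrt{\tau^2+v}$. Then $2\rho^3-|y|=(\rho-|\tau|)^2(2\rho+|\tau|)\geq0$. So the argument of $\arsinh$ in \eqref{eq:root} has imaginary part at most $\sqrt{1-\eps}<1$ in absolute value. Also
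$$
c\cos^2\theta=\sin^2\theta+u+\eps\cos^2\theta>0,\qquad y\cos^3\theta=\sin\theta\,(2\sin^2\theta+3u).
$$
Hence $M\cos\theta$ is analytic in $(\theta,u,\eps,\eta)$ for $|\theta|\leq\pi/2$ and $u\ge0$, boundaries included. So is $I_\varphi$ in $(u,\eps,\eta)$. As $u\to\infty$, $M\cos\theta$ tends to $i\sin\theta$ uniformly, and so $d/x=M$. Theorem~\ref{thm:planar} now gives
\begin{equation}\label{eq:gf}
\sum_{n\geq1}(n+2)m_0(n)\,\EE\varphi(\Lambda_n)\,q^{n-1}=6R^2I_\varphi(u)
\end{equation}
for small $q>0$, and by analyticity for all $0<q<\frac1{12}$.

Differentiate \eqref{eq:gf} in $q$, and divide by the same identity for $\varphi=1$, for which $I_\varphi=1$. The left side becomes a weighted average of the $\EE\varphi(\Lambda_n)$. Its weights escape to $n=\infty$ as $q\uparrow\frac1{12}$, because $R'(q)\to\infty$. The right side becomes $I_\varphi+\frac R2\frac{du}{dR}I'_\varphi$, which tends to $I_\varphi(0)-\frac12I'_\varphi(0)$. So if $\EE\varphi(\Lambda_n)$ converges, its limit is $\mathcal L_{\eps,\eta}(\varphi)$.

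\begin{lemma}\label{lem:ae}
For each $\eps$ and almost every $\eta\in(-\eps,\eps)$, the law of $\Lambda_n$ converges.
\end{lemma}

Admit this for a moment. If $\varphi$ is nondecreasing, then $\EE\varphi(\Lambda_n)$ is nondecreasing in $\eta$. It converges on a dense set to the continuous function $\mathcal L_{\eps,\eta}(\varphi)$, hence it converges everywhere. By linearity the same holds for all $\varphi$.

The root is a uniform vertex, so
\begin{equation}\label{eq:mu}
\mu_n:=\EE[2\XX_n-1]=\EE\sgn(h_o+\Lambda_n)=\eta+(1-\eps)\,\EE\sgn\Lambda_n .
\end{equation}
Repainting the root from blue to red decreases $\CC_n$ by $\Lambda_n$, so $\partial_\eta\EE\CC_n=-\frac n2\EE\Lambda_n$. Since $\CC_n=0$ when $\eta=\eps$, the remaining assertions of Theorem~\ref{thm:limit} follow.

\begin{proof}[Proof of Lemma~\ref{lem:ae}]
Let $\Lambda^\pm_{v,r}$ be the effective field at a vertex $v$ when all spins at distance more than $r$ from $v$ are frozen to $\pm1$. By monotonicity, $\Lambda^-_{o,r}\leq\Lambda_n\leq\Lambda^+_{o,r}$.

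Let $\delta>0$. By~\cite{LT}, there is $r$ such that every planar graph with $n$ vertices has a set $W$ of at most $\delta n$ vertices whose removal leaves components of size at most $r$. Fix the map and such a set. Let $C^\pm(\eta)$ be the expected minimal length of the interface when $W$ is frozen to $\pm1$, regardless of its colours. Let $\Lambda_v^{W,\pm}$ be the corresponding effective fields. Then
$$
|C^+-C^-|\leq4\delta n,\qquad \partial_\eta C^\pm=-\frac12\sum_{v\notin W}\EE\Lambda_v^{W,\pm}.
$$
For $v\notin W$, monotonicity gives $\Lambda^+_{v,r}-\Lambda^-_{v,r}\leq\Lambda_v^{W,+}-\Lambda_v^{W,-}$. For $v\in W$, the left side is at most $8$. Summing over $v$ and averaging over the map, we obtain
$$
\int_{-\eps}^\eps\EE\big[\Lambda^+_{o,r}-\Lambda^-_{o,r}\big]\,d\eta\leq32\,\delta .
$$

Uniform planar quadrangulations converge in law for the local topology~\cite{Kri}. So for fixed $r$ the law of $\Lambda^\pm_{o,r}$ converges as $n\to\infty$. The limits $\gamma_r(\eta)=\lim_n\EE[\Lambda^+_{o,r}-\Lambda^-_{o,r}]$ decrease with $r$, and their integrals tend to $0$. Hence $\gamma_r(\eta)\to0$ for almost every $\eta$, and for such $\eta$ the law of $\Lambda_n$ converges.
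\end{proof}

\section{Weak disorder (proof of Theorem~\ref{thm:arctan})}

Let $r_n=[q^n]R=\frac12(n+2)m_0(n)$. By Theorem~\ref{thm:planar} and \eqref{eq:mu},
$$
\sum_{n\geq1}2r_n\mu_nq^n=[w^0]\ qx\Big(\eta x^3+(1-\eps)\frac{3x^2d-d^3}2\Big).
$$
By \eqref{eq:d}, this is $[w^0]\,x(d-\alpha+\beta)$. The term $x(\alpha-\beta)$ is odd under $w\to R/w$ and has no constant term. Thus
\begin{equation}\label{eq:G}
G(q):=\sum_{n\geq1}r_n\mu_nq^n=\tfrac12[w^0]\,xd=2R\,J(u),\qquad J(u)=\frac1\pi\int_\RR\frac{M\,d\tau}{(1+\tau^2)^2}.
\end{equation}

We will apply singularity analysis to $G$, uniformly in $\eps$. Fix $K\geq1$, and assume that $|\eta|\leq K\eps^{3/2}$ with $\eps$ small. The constants implied by $\lesssim$ and $\gtrsim$ depend only on $K$. Put
$$
D=M-i\tau,\qquad \Delta=(1-\eps)M^2+c .
$$
For real $u\geq0$, the argument of $\sinh$ in \eqref{eq:root} has imaginary part at most $\pi/6$ in absolute value. This gives an inequality that will identify our root:
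\begin{equation}\label{eq:branch}
(\Im M)^2-\tfrac13(\Re M)^2\leq \frac c{1-\eps}.
\end{equation}

\begin{lemma}\label{lem:est}
There is $\delta=\delta(K)>0$ such that the roots of \eqref{eq:cubic} are simple for all $\tau\in\RR$ and all $u$ in the sector $\Sigma=\{|\arg u|\leq\frac\pi4+\delta\}\cup\{0\}$. The continuation of $M$ to $\Sigma$ satisfies
$$
|\Delta|\gtrsim|u|+\eps+\sqrt\eps\,|\tau|,\qquad |D|^2\lesssim(|u|+\eps)(1+\tau^2).
$$
\end{lemma}

We prove the lemma at the end of this section.

\smallskip\noindent{\bf Uniform bounds.}
By the lemma, $J$ is analytic inside $\Sigma$. Differentiating \eqref{eq:cubic} gives $\partial_\eta M=\frac2{3\Delta}$ and $\partial_uM=-(1+\tau^2)D/\Delta$, and then
\begin{equation}\label{eq:mixed}
\partial_\eta\partial_uM=-\frac23\,(1+\tau^2)\,\frac{(u+\eps)(1+\tau^2)-(1-\eps)D^2}{\Delta^3}.
\end{equation}
Consequently
\begin{equation}\label{eq:dom}
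|\partial_\eta M|\lesssim\frac1\eps,\qquad
\frac{|\partial_\eta\partial_uM|}{(1+\tau^2)^2}\lesssim\frac{|u|+\eps}{(|u|+\eps+\sqrt\eps\,|\tau|)^3}.
\end{equation}
At $\eta=0$, $M$ is odd in $\tau$ and $J=0$. Integrating \eqref{eq:dom} in $\eta$ and $\tau$, we get $|J|\lesssim\sqrt\eps$ and $|J'|\lesssim1$ on $\Sigma$.

Consider the domain $\{0<|\zeta|<2,\ |\arg\zeta|<\frac\pi4+\frac\delta2\}$. For some fixed $\delta'>0$, its part $|\zeta|<2\delta'$ is mapped into $\Sigma$, so \eqref{eq:G} continues $G$ to this part. On the part $|\zeta|>\delta'$ we use \eqref{eq:d} with $|w|=1$. At $\eps=\eta=0$ this equation has the root $d=d_0$, where its derivative in $d$ is $1-6qR=\zeta\neq0$. By the implicit function theorem and compactness, $G$ continues to this part too, and is $O(\eps)$ there. The two continuations agree on a real segment, hence on their connected overlap.

Since $R'(q)=3R^2/\zeta$, we conclude that $|G'(q)|\lesssim|1-12q|^{-1/2}$ on a dented disk around $|q|\leq\frac1{12}$ that does not depend on $\eps$ or $\eta$. Near $q=\frac1{12}$ we have
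\begin{equation}\label{eq:Psi}
G'(q)=\Psi\cdot R'(q),\qquad \Psi=2J+2R\frac{du}{dR}J'(u)=-2J'(u)+O(\sqrt\eps+|u|).
\end{equation}

\smallskip\noindent{\bf The scaling function.}
Let $\eps\to0$ with $\eta/\eps^{3/2}\to\lambda$ and $u/\eps\to U\in\Sigma$. Measure $\tau$ and $D$ in units of $\sqrt\eps$, and $\Delta$ in units of $\eps$, keeping the same letters. The rescaled cubic converges, and its roots stay separated by Lemma~\ref{lem:est}. So $D$ converges, to a solution of
\begin{equation}\label{eq:limcubic}
D^3+3i\tau(1+D^2)+3(1+U)D=2\lambda,\qquad\text{with}\quad\Delta=D^2+2i\tau D+1+U .
\end{equation}
By \eqref{eq:mixed}, \eqref{eq:dom} and dominated convergence, $-2J'(u)$ tends to a limit $\Phi(U,\lambda)$ determined by
$$
\Phi(U,0)=0,\qquad\partial_\lambda\Phi=\frac4{3\pi}\int_\RR\frac{1+U-D^2}{\Delta^3}\,d\tau .
$$
This function is continuous on $\Sigma$ and analytic inside, so it suffices to compute it for real $U>0$.

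For such $U$, \eqref{eq:limcubic} shows that $1+D^2\neq0$. It also gives $\partial_\tau D=-i(1+D^2)/\Delta$ and $\partial_\lambda D=2/(3\Delta)$. Equating the two mixed derivatives of $\log(1+D^2)$, we see that the integrand is an exact derivative:
$$
\frac{1+U-D^2}{\Delta^3}=i\,\partial_\tau\frac D{(1+D^2)\Delta}.
$$
By Lemma~\ref{lem:est}, $D$ is bounded, so $D^2\to-1$ as $\tau\to\pm\infty$. By \eqref{eq:branch}, $\tau\Im D$ is bounded above, and so $D\to\mp i$. Then $\Delta\sim2i\tau D$, and \eqref{eq:limcubic} gives $3i\tau(1+D^2)\to2\lambda\pm i(2+3U)$. Hence
$$
\partial_\lambda\Phi=\frac{2i}\pi\Big(\frac1{2\lambda+i(2+3U)}-\frac1{2\lambda-i(2+3U)}\Big)
=\frac4\pi\,\frac{2+3U}{4\lambda^2+(2+3U)^2},
$$
and
$$
\Phi(U,\lambda)=\frac2\pi\arctan\frac{\lambda}{1+3U/2}.
$$

\smallskip\noindent{\bf Extracting coefficients.}
We have $\mu_n=[q^{n-1}]G'/[q^{n-1}]R'$. We compute both coefficients by Cauchy's formula on the Hankel-type contour of~\cite{FO}, setting $1-12q=\omega/n$ near the singularity. By the uniform bound on $G'$, the outer circle is negligible and dominated convergence applies to the rest. For fixed $\omega$ we have $u/\eps\to\sqrt{\omega/L}$, which is $0$ if $L=\infty$. By \eqref{eq:Psi},
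$$
\mu_n\longrightarrow\frac{\sqrt\pi}{2i\pi}\int\Phi\big(\sqrt{\omega/L},\lambda\big)\,\frac{e^\omega\,d\omega}{\sqrt\omega},
$$
where the contour passes to the right of $0$ and follows the rays $\arg\omega=\pm(\frac\pi2+\frac\delta2)$.

The explicit function $\Phi$ is analytic and bounded on $\Re U\geq0$. We can therefore move $\sqrt\omega$ to the imaginary axis, and the limit becomes
$$
\frac1{\sqrt\pi}\int_\RR\Phi\big(it/\sqrt L,\lambda\big)\,e^{-t^2}dt .
$$
Put $\gamma=3t/(2\sqrt L)$. The imaginary part of $\arctan\frac\lambda{1+i\gamma}$ is odd in $\gamma$, and its real part is $\frac12\arctan(\lambda+\gamma)+\frac12\arctan(\lambda-\gamma)$. Under the weight $e^{-t^2}/\sqrt\pi$, $\gamma$ has the law of $3\mathcal N/\sqrt{8L}$. Since $\EE\XX_n=\frac12(1+\mu_n)$, this proves Theorem~\ref{thm:arctan}.

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Let $\ell=|\tau|+|v|^{1/2}+\eps^{1/2}$. All three roots of \eqref{eq:cubic} are $\lesssim\ell$ in modulus. The product of their squared differences is $-27(1-\eps)^{-2}g_+g_-$, where
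$$
g_\pm=\frac{2c^{3/2}}{\sqrt{1-\eps}}\mp(y-2i\eta).
$$
We first bound $g_\pm$ from below. By symmetry we may assume that $\tau\geq0$ and that $\phi=\arg v$ lies in $[0,\frac\pi4+\delta]$. We take $\delta\leq\frac1{100}$. Write $g_\pm=P_\pm+Q\pm2i\eta$, where
\begin{align*}
P_+&=2(\tau^2+v)^{3/2}-y=3v^2\int_0^1\frac{s\,ds}{\sqrt{\tau^2+sv}+\tau},\\
P_-&=2(\tau^2+v)^{3/2}+2\tau^3+3\tau v,\\
Q&=3\int_0^\eps\sqrt{\tau^2+v+s}\,ds+2c^{3/2}\big((1-\eps)^{-1/2}-1\big).
\end{align*}
The argument of $P_+$ lies in $[\frac32\phi,2\phi]$. Each term of $P_-$ and of $Q$ has its argument in $[0,\frac32\phi]$, and $\frac32\phi$ is bounded away from $\frac\pi2$. So we have, with absolute constants,
$$
|P_+|\gtrsim|v|^2/\ell,\qquad|P_-|\gtrsim\tau^3+|v|^{3/2},\qquad\Re Q\gtrsim\eps\ell,\qquad|P_\pm+Q|\gtrsim|P_\pm|+\eps\ell,
$$
and also $\Re P_\pm\geq-2\delta|P_\pm|$.

If $|P_\pm+Q|\geq4K\eps^{3/2}$, then $|g_\pm|\geq\frac12|P_\pm+Q|$. Otherwise $|P_\pm|$ is at most an absolute constant times $K\eps\ell$. For $\delta$ small in terms of $K$, we then have $|g_\pm|\geq\Re(P_\pm+Q)\gtrsim\eps\ell$. In both cases $|g_\pm|\gtrsim|P_\pm|+\eps\ell$, that is,
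$$
|g_+|\gtrsim|v|^2/\ell+\eps\ell,\qquad|g_-|\gtrsim\ell^3 .
$$
The roots are therefore simple, and $M$ continues uniquely to the convex set of parameters $(\tau,u,\eta)$. If $M',M''$ are the other two roots, then $3\Delta=(1-\eps)(M-M')(M-M'')$. Since $|M'-M''|\lesssim\ell$, we get
$$
|\Delta|^2\gtrsim|g_+g_-|/\ell^2\gtrsim|v|^2+\eps\ell^2,
$$
which gives the first bound.

For the second bound, put $\kappa=(u+\eps)(1+\tau^2)$ and rewrite \eqref{eq:cubic} as
$$
(1-\eps)D^2(D+3i\tau)+3\kappa D+i\eps\tau(3+\tau^2)-2\eta=0 .
$$
The constant term is $\lesssim|\kappa||\tau|+|\kappa|^{3/2}$ in modulus. If $|D|\geq C|\kappa|^{1/2}$ with $C\geq1$, dividing by $D^2$ gives $|D+3i\tau|\lesssim C^{-2}(|D|+|\tau|)$. So for a large constant $C=C(K)$,
$$
|D|\leq C|\kappa|^{1/2}\qquad\text{or}\qquad|D+3i\tau|\leq|\tau|/10 .
$$
When $|\tau|\leq C|\kappa|^{1/2}$, either alternative gives the bound.

For fixed $\tau$ and $\eta$, the set of $u\in\Sigma$ with $|\tau|>C|\kappa|^{1/2}$ is convex, and it contains $0$ if it is not empty. On this set the two alternatives exclude each other, so by continuity the same one holds throughout. At $u=0$ the second alternative reads $|M+2i\tau|\leq|\tau|/10$. This contradicts \eqref{eq:branch}, because $c=\tau^2+\eps$ and $\tau^2>C^2\eps$. Hence the first alternative holds.
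\end{proof}

\section{A comment on other field distributions}\label{sec:comment}

This section is heuristic, and explains the constant in Conjecture~\ref{conj}. A painted face can act on the distant part of the map only through the shortest cycle that surrounds it. The largest simple component of a random planar quadrangulation contains one third of the faces~\cite{BFSS}. So this cycle has length $4$ with probability $\frac13$, and length $2$ with probability $\frac23$.

On large scales, sparse painted faces should therefore act as a field with mean $h=\frac83\eta$ and variance $s^2=8\eps$. This gives $\eta/\eps^{3/2}=6\sqrt2\,h/s^3$. Theorem~\ref{thm:arctan} provides a check on this dictionary. The empirical mean of $n$ such fields fluctuates by $s\mathcal N/\sqrt n$, which in the variable $\lambda$ is exactly the term $3\mathcal N/\sqrt{8L}$.

For Gaussian fields Theorem~\ref{thm:planar} remains exact, but $\Xi$ has a density on $(-1,1)$, and \eqref{eq:cubic} is replaced by a nonlinear integral equation. We have not been able to control this equation up to $q=\frac1{12}$, which is what a proof of the conjecture along these lines would require.

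\end{document}
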